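\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rad}{rad}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\sm}{\mathsf m}
\newcommand{\GT}{\mathcal{GT}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\pH}{{}^{p}\mathcal H}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\cen}{\mathrm{cen}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
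\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Koszul blocks of Gelfand-Tsetlin modules]{Extensions of Gelfand-Tsetlin $\gl_n$-modules and the classification of Koszul blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express all extension groups between irreducible Gelfand-Tsetlin $\gl_n$-modules, with arbitrary singularities, through the composition factors of one complex of sheaves per block. We deduce that a block of Gelfand-Tsetlin weight modules, with its natural grading, is Koszul if and only if it contains a Verma module with regular central character. In these blocks the dimensions of all extension groups are given by a closed formula in Kazhdan-Lusztig polynomials. This extends the Koszulity theorem of Beilinson, Ginzburg and Soergel from regular blocks of category $\mathcal O$ to the Gelfand-Tsetlin category. We also classify the Koszul blocks with a fixed regular central character for all finite $W$-algebras of type $A$.
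\end{abstract}

\maketitle

\section{Introduction}

Let $\g=\gl_n$ and let $\h$ be its diagonal subalgebra. The centers of the algebras $U(\gl_1)\subset\dots\subset U(\gl_n)$ generate the \emph{Gelfand-Tsetlin subalgebra} $\Gamma$. A finitely generated $\g$-module is a \emph{Gelfand-Tsetlin module} if $\Gamma$ acts on it locally finitely. These modules form a category which contains category $\mathcal O$ and is much larger. For $n=4$ and $n=6$ its principal block has $259$ and $235546$ irreducible objects \cite{SW}, against $24$ and $720$ in $\mathcal O$.

By a \emph{tableau} we mean an array $L=(l_{kj})$ of complex numbers, $1\le j\le k\le n$. It defines a maximal ideal $\sm_L$ of $\Gamma$. Let $L_\Z$ be the set of tableaux obtained from $L$ by adding integers to the entries below the top ($n$th) row. The modules whose generalized $\Gamma$-weights are among the $\sm_T$, $T\in L_\Z$, form a block $\GT(L)$. We write $\GT^{\wt}(L)$ for its subcategory of weight modules, that is, of modules semisimple over $\h$. We call $L$ \emph{regular} if its top row has distinct entries. This restricts the central character only, and the other rows may be arbitrarily singular.

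The irreducible objects of $\GT(L)$ are by now well understood. Generic tableaux were treated in \cite{DFO}. Futorny, Grantcharov and Ramirez constructed and classified the $1$-singular modules \cite{FGR1}, \cite{FGR2}, and described all irreducible modules for $n=3$ \cite{FGR3}. The classification and the characters for arbitrary $L$ were obtained by Kamnitzer, Tingley, Webster, Weekes and Yacobi \cite{KTWWY} and by Webster \cite{We1}, see also \cite{SW}. Their work shows that each block is governed by a positively graded algebra $A$. It is the Ext algebra of the simple equivariant perverse sheaves on a space $V$ of quiver representations.

Much less is known about how the irreducible modules are glued together. In category $\mathcal O$ this is settled by Koszulity \cite{BGS}, which expresses every extension group between irreducible modules through Kazhdan-Lusztig polynomials. For Gelfand-Tsetlin modules, Webster \cite{We2}, \cite{We3} identified the linear complexes of projective $A$-modules with perverse sheaves. This describes the quadratic dual of $A$, and hence the linear part of the extension groups. It does not decide whether $A$ is Koszul, and we will see that often it is not. We are thus led to the following.

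\medskip
\noindent{\bf Problem.} Compute the extension groups between irreducible Gelfand-Tsetlin modules, and find the blocks that are Koszul.
\medskip

To state our answer we need some notation, which is explained fully in Section \ref{sec-gt}. The category $\GT^{\wt}(L)$ determines an algebraic group $H$ acting on $V$ with finitely many orbits $O_\lambda$. These index the irreducible modules $S_\lambda$. Let $d_\lambda=\dim O_\lambda$ and let $I_\lambda$ be the intersection cohomology sheaf of $\overline{O_\lambda}$. Set
\[
p_{\nu\lambda}(t)=\sum_i \dim H^{-d_\nu-i}(I_\lambda)_x\; t^i,\qquad x\in O_\nu .
\]
Up to normalization these are Kazhdan-Lusztig polynomials of products of symmetric groups. Let $(q_{\nu\lambda}(t))$ be the inverse of the unitriangular matrix $(p_{\nu\lambda}(-t))$. Let $\eta_\nu(t)$ be the explicit product of factors $1-t^{2r}$ given in (\ref{eq-eta}). Finally, define the \emph{diagonal complex}
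\[
\cK=a_!\C[2\dim H],\qquad a:H\times V\to V\times V,\quad a(h,x)=(x,hx).
\]
The composition factors of its perverse cohomology sheaves come with twists $(j)$, where $(2)$ is the Tate twist.

\medskip
\noindent{\bf Main Theorem.} \emph{For an arbitrary tableau $L$ the following hold.}
\begin{itemize}
\item[(i)] {\it For all $\lambda$, $\mu$ and $i$,
\[
\dim\Ext^i_{(\g,\h)}(S_\lambda,S_\mu)=\sum_j\big[\pH^{i-j}(\cK):(I_\lambda\boxtimes I_\mu)(j)\big].
\]
The same formula, for a larger group $H$, gives $\dim\Ext^i_\g(S_\lambda,S_\mu)$.}
\item[(ii)] {\it The graded algebra of $\GT^{\wt}(L)$ is Koszul if and only if this block contains a Verma module with regular central character. This happens if and only if, for all $\lambda$ and $\mu$,}
\begin{equation}\label{eq-main}
\sum_i\dim\Ext^i(S_\lambda,S_\mu)\,t^i=\sum_\nu q_{\lambda\nu}(t)\,q_{\mu\nu}(t)\,\eta_\nu(t).
\end{equation}
\item[(iii)] {\it In this case the Yoneda algebra $\bigoplus_{\lambda,\mu}\Ext^*(S_\lambda,S_\mu)$ is a finite dimensional Koszul algebra. Its finite dimensional modules form a category equivalent to that of $H$-equivariant perverse sheaves on $V$.}
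\end{itemize}
\medskip

Parts (ii) and (iii) apply to all integral blocks with regular central character. These are blocks in which every pair of entries of a row is singular. For them we also find the radical series of the module $U(\g)/U(\g)\sm_T$ for a fully critical tableau $T$ (Corollary \ref{cor-loewy}). Outside the Koszul blocks our answer (i) is geometric, and we do not claim a combinatorial formula.

One may also fix a regular central character, instead of asking $\h$ to act semisimply. This makes sense for all orthogonal Gelfand-Zetlin algebras, and Theorem \ref{the-cen} classifies the Koszul blocks in that generality. In particular, the integral blocks with fixed regular central character of \emph{every finite $W$-algebra of type $A$} are Koszul and satisfy (\ref{eq-main}).

The main idea is that the composition factors of $\cK$ are exactly the generators in the minimal bimodule resolution of $A$. So $A$ is Koszul precisely when $\cK$ is perverse. The map $a$ is affine, and Artin's vanishing theorem forces perversity once $\dim H=\dim V$. This equality turns out to hold for the blocks in (ii). For $W$-algebras it fails in general, and there we use $D$-modules.

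The complex $\cK$ is the kernel of the pseudo-identity functor of Drinfeld and Gaitsgory on the stack $V/H$, see \cite{GY}. Our use of weights follows the pattern of \cite{BGS}. Finiteness of global dimension and the Cartan matrix formula (\ref{eq-hilb}) are known for algebras of this kind by work of Kato \cite{Ka}. A Koszul duality for quiver spaces with one-dimensional vertices appears in \cite{CS}.

Section \ref{sec-gt} recalls the geometric description of blocks and adapts it to our categories. Part (i) is proved in Section \ref{sec-diag}. Section \ref{sec-koszul} gives criteria for Koszulity and derives its consequences. The Koszul blocks are classified in Section \ref{sec-class}.

\section{Gelfand-Tsetlin modules and quiver representations}\label{sec-gt}

\subsection{Three categories of modules}
Fix positive integers $v_1,\dots,v_n$. From now on a tableau has $v_k$ entries in its $k$th row, and $\Gamma$ is the algebra of polynomial functions on tableaux that are symmetric in each row. The \emph{orthogonal Gelfand-Zetlin algebra} $U$ of \cite{Ma} is generated by $\Gamma$ and by operators $X_k^\pm$, $k<n$. They act on formal combinations of generic tableaux $T=(t_{kj})$ by
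\[
X_k^\pm[T]=\mp\sum_j\frac{\prod_m(t_{kj}-t_{k\pm1,m})}{\prod_{m\ne j}(t_{kj}-t_{km})}\,[T\pm\varepsilon_{kj}],
\]
where $\varepsilon_{kj}$ has entry $1$ in position $(k,j)$ and zeros elsewhere.

If $v_k=k$, then $U=U(\gl_n)$, and $E_{11}+\dots+E_{kk}$ is the sum of the $k$th row plus a constant. If $v_k=p_1+\dots+p_k$ with $p_1\le\dots\le p_n$, then $U$ is the finite $W$-algebra of Jordan type $(p_1,\dots,p_n)$, see \cite{FMO}, \cite{Wk}. In all cases $U$ is a Coulomb branch algebra \cite{Wk}, and so it is free over $\Gamma$ \cite{BFN}. For $\gl_n$ the freeness is Ovsienko's theorem \cite{Ov}.

We define $L_\Z$, $\GT(L)$ and regularity as in the introduction. We treat three categories at the same time. Each is a Serre subcategory of an \emph{ambient category}:
\begin{itemize}
\item $\GT(L)$, inside all $U$-modules;
\item $\GT^{\wt}(L)$, for $U=U(\gl_n)$, inside all weight modules;
\item $\GT^{\cen}(L)$, for regular $L$, inside all modules on which every symmetric polynomial of the top row acts by its value at $L$.
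\end{itemize}
The last two consist of the objects of $\GT(L)$ that lie in the ambient category.

\subsection{Orbits}
Let $W_k$ be the vector space with basis $e_{k1},\dots,e_{kv_k}$. For $c\in\C/\Z$ let $W_k(c)$ be the span of the $e_{kj}$ with $l_{kj}\in c$. Put $v_k(c)=\dim W_k(c)$, $v_0(c)=0$, and
\[
\delta_k(c)=v_k(c)-v_{k-1}(c),\qquad 1\le k\le n .
\]
Set
\[
V=\bigoplus_c\bigoplus_{k<n}\Hom(W_k(c),W_{k+1}(c)),\qquad G=\prod_c\prod_{k<n}GL(W_k(c)).
\]
Write $z\le z'$ if $z'-z\in\Z_{\ge0}$. A tableau $T\in L_\Z$ defines filtrations
\[
F_zW_k(c)=\operatorname{span}\{e_{kj}\mid t_{kj}+k\le z\},\qquad z\in c .
\]
For $k=n$ they do not depend on $T$, and we let $P\subset\prod_cGL(W_n(c))$ be their stabilizer. It is a Borel subgroup exactly when $L$ is regular. In that case $N$ denotes its unipotent radical. Let $G_T\subset G$ and $V_T\subset V$ consist of the elements that preserve the filtrations. We obtain a proper $G\times P$-equivariant map and a complex
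\[
\pi_T:X_T=G\times^{G_T}V_T\to V,\qquad \cL_T=\pi_{T*}\C[\dim X_T].
\]
To $\GT(L)$, $\GT^{\wt}(L)$ and $\GT^{\cen}(L)$ we attach, respectively, the groups
\[
H=G\times P,\qquad H=\{h\in G\times P\mid \det\nolimits_{W_k}h=1\text{ for all }k\le n\},\qquad H=G\times N .
\]
In each case $H$ is the kernel of an evident map from $G\times P$ to a torus $\mathbb T$, of dimension $0$, $n$ or $v_n$.

Prolong each chain $W_1(c)\to\dots\to W_n(c)$ by the surjections onto the distinct nonzero proper quotients $W_n(c)/F_z$. The $G\times P$-orbits in $V$ then correspond to the isomorphism classes of representations of the longer quivers, of the given dimension, whose added maps are surjective. These quivers are equioriented of type $A$. So there are finitely many orbits $O_\lambda$, and a point of $O_\lambda$ is a direct sum of indecomposable \emph{segments}. Its stabilizer is its automorphism group. This group is connected, with reductive quotient $\prod_sGL(m_s)$, where $m_s$ is the multiplicity of the segment $s$. Put
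\begin{equation}\label{eq-eta}
\eta_\lambda(t)=(1-t^2)^{-\dim\mathbb T}\prod_s\prod_{r=1}^{m_s}(1-t^{2r}).
\end{equation}
By Zelevinsky's theorem \cite{Ze}, orbit closures for such quivers are open subsets of Schubert varieties. Hence $p_{\nu\lambda}(t)=t^{d_\lambda-d_\nu}f(t^{-2})$, where $f$ is a product over $c$ of Kazhdan-Lusztig polynomials of symmetric groups. In particular, $p_{\nu\lambda}$ has the parity of $d_\lambda-d_\nu$.

\begin{lemma}\label{lem-orbits}
\begin{itemize}
\item[(i)] Each $O_\lambda$ is a single $H$-orbit with connected stabilizer $H_\lambda$. The rank of $H_\lambda$ is $\sum_sm_s-\dim\mathbb T$, and $H^*_{H_\lambda}(\mathrm{pt})$ has Poincar\'e series $1/\eta_\lambda(t)$.
\item[(ii)] Each $\cL_T$ is a direct sum of shifts of the $I_\lambda$, and each $I_\lambda$ occurs in some $\cL_T$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We claim that the stabilizer in $G\times P$ contains a torus which maps isomorphically onto $\mathbb T$. In the central case take the scalings of the $v_n$ segments that pass through row $n$. In the weight case we have $\dim W_k>\dim W_{k-1}$, so for every $k$ we can choose a segment that starts in row $k$. The scalings of these $n$ segments map to $\mathbb T$ by a unitriangular matrix.

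Thus $H$ is transitive on $O_\lambda$, and the stabilizer in $G\times P$ is $H_\lambda\rtimes\mathbb T$. So $H_\lambda$ is connected and has the stated rank. By the Gysin sequence, $H^*_{H_\lambda}(\mathrm{pt})$ is the quotient of the polynomial ring $\bigotimes_sH^*_{GL(m_s)}(\mathrm{pt})$ by $\dim\mathbb T$ linearly independent elements of degree $2$.

(ii) The first claim follows from (i) and the decomposition theorem. For the second we argue as in \cite{Re}. Choose $x\in O_\lambda$ whose segments are spanned by vectors $e_{kj}$. Give the segment through $e_{nj}$ the height $l_{nj}+n$. Give every segment of class $c$ that ends in a row $b<n$ a height $z_b\in c$. Choose these so that $z_1<\dots<z_{n-1}$, and so that they are smaller than the heights already used in the class $c$. Define $T\in L_\Z$ by letting $t_{kj}+k$ be the height of the segment that contains $e_{kj}$.

Then $x\in V_T$. Write $x=\bigoplus_zx_z$ according to height. The tangent map $\Lie(G_T\times P)\to V_T$ at $x$ has cokernel $\bigoplus_{z\ge z'}\Ext^1(x_z,x_{z'})$, computed for the quiver $1\to\dots\to n$. This is zero, because $\Ext^1([a,b],[a',b'])=0$ whenever $b\ge b'$. Hence the image of $\pi_T$ is $\overline{O_\lambda}$, and $I_\lambda$ occurs in $\cL_T$.
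\end{proof}

\subsection{The graded algebra of a block}
Let $\cD=D^b_H(V)$ be the constructible equivariant derived category, and let $\cP$ be its perverse heart. Put $I=\bigoplus_\lambda I_\lambda$ and
\[
A=\bigoplus_{j\ge0}A^j,\qquad A^j=\Hom_\cD(I,I[j]).
\]
Then $A^0=\bigoplus_\lambda\C e_\lambda$. We write $S_\lambda$ for the corresponding one-dimensional $A$-modules. Verdier duality $\mathbb D$ gives $A\simeq A^{op}$.

We need only an elementary form of weights. Identify the coefficient field with $\overline{\mathbb Q}_\ell$. Since the $I_\lambda$ generate $\cD$, the comparison theorem identifies $\cD$ with its $\ell$-adic version \cite[\S6.1]{BBD}. Our varieties and groups are defined over $\mathbb Q$. So an automorphism $\sigma$ of the ground field $\C$ induces a linear $t$-exact autoequivalence of $\cD$. Choose $\sigma$ acting on $H^2(\mathbb P^1)$ by a scalar $\xi^2$, where $\xi$ is not a root of unity.

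A \emph{Weil object} is an object $F$ together with an isomorphism $\sigma F\to F$. The twist $F(j)$ is obtained by multiplying this isomorphism by $\xi^{-j}$. The space of morphisms between two Weil objects carries an action of $\sigma$. The cone of a $\sigma$-invariant morphism admits a Weil structure compatible with the triangle. The Weil objects of $\cP$, with invariant morphisms, form an abelian category of finite length.

\begin{lemma}\label{lem-pure}
The algebra $A$ is free of finite rank over $H^*_H(\mathrm{pt})$. The sheaves $I_\lambda$ have Weil structures for which $\sigma$ acts by the scalar $\xi^j$ on both $\Hom(I,I[j])$ and $\Hom(\mathbb DI,I[j])$.
\end{lemma}

\begin{proof}
Give $\cL_T$ the Weil structure of $\pi_{T*}\C[d](d)$, where $d=\dim X_T$. It is then self-dual. With $d'=\dim X_{T'}$ and $Z=X_T\times_VX_{T'}$ we have
\[
\Hom(\cL_T,\cL_{T'}[j])=H^{BM,H}_{d+d'-j}(Z)(-d-d').
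\]
Over each $G$-orbit in $G/G_T\times G/G_{T'}$ the variety $Z$ is a vector bundle. So $Z$ is paved by affine spaces, which are defined over $\mathbb Q$ and stable under the diagonal maximal torus of $H$. This gives freeness and finite rank.

The $H$-equivariant homology of $Z$ embeds into the torus-equivariant homology. The latter is generated, over the equivariant cohomology of a point, by the classes of the closures of the cells. Hence $\sigma$ acts on $H^{BM,H}_r(Z)$ by $\xi^{-r}$, and on $\Hom(\cL_T,\cL_{T'}[j])$ by $\xi^j$.

In particular, the idempotent endomorphisms of $\cL_T$ are invariant, so its summands are Weil objects. By Lemma \ref{lem-orbits}(ii) we can choose the structure on $I_\lambda$ so that some $I_\lambda[r](r)$ is such a summand. Then $\mathbb DI_\lambda[-r](-r)$ is one as well, and the claims follow.
\end{proof}

Let $\mathcal C$ be the category with objects $T\in L_\Z$ and morphism spaces
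\[
\mathcal C(T,T')=\varprojlim_r U/(\sm_{T'}^rU+U\sm_T^r).
\]
By \cite[Theorem 17]{DFO}, taking the generalized weight spaces $M_{\sm_T}$ identifies $\GT(L)$ with the category of finitely generated discrete $\mathcal C$-modules. We use the following description of $\mathcal C$.

\begin{theorem}[{\cite[\S\S4--5]{We1}}]\label{the-webster}
There are isomorphisms
\[
\mathcal C(T,T')\simeq\prod_j\Hom_{D^b_{G\times P}(V)}(\cL_T,\cL_{T'}[j])
\]
compatible with composition and with the topologies. An element $\gamma\in\Gamma$ acts on $\cL_T$ as multiplication by $\gamma(T+y)\in H^*_{G\times P}(X_T)$. Here the $y_{kj}$ are the Chern roots of the subquotients of the tautological filtration of $W_k$.
\end{theorem}

Diagrammatic forms of this theorem are given in \cite[Theorem 6.4]{KTWWY}, \cite[Theorem A]{We2} and \cite{SW}. The entries of the top row are sometimes adjoined to $U$. Then $P$ is replaced by its maximal torus, and the form above is recovered by taking invariants of the Weyl group of $P$.

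\begin{proposition}\label{prop-equiv}
Each of our three categories is equivalent to the category of finite dimensional modules over its algebra $A$ that are killed by $A^j$ for large $j$. Its extension groups agree with those of the ambient category and with those of the category of all $A$-modules.
\end{proposition}

\begin{proof}
Let $\widetilde A$ be the algebra for $H=G\times P$. For $\GT(L)$ the first claim follows from Theorem \ref{the-webster}, Lemma \ref{lem-orbits}(ii) and Morita theory.

The characters of $\mathbb T$ span a space $\mathfrak t^*\subset H^2_{G\times P}(\mathrm{pt})$ of central elements of $\widetilde A$. By freeness and the Gysin sequence, $A=\widetilde A/\mathfrak t^*\widetilde A$. In the weight case $\mathfrak t^*$ is spanned by the sums $\sum_jy_{kj}$. These are the nilpotent parts of the operators $E_{11}+\dots+E_{kk}$. In the central case $\mathfrak t^*$ is spanned by the $y_{nj}$. Since $L$ is regular, these act by zero exactly when the symmetric polynomials of the top row act by scalars. This proves the first claim.

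For the second claim we use an effaceability argument, cf.\ \cite{CM}, where the case of $\GT(L)$ over $\gl_n$ is treated. It suffices to show that each class in $\Ext^i(M,M')$, $i>0$, computed in the larger category, is killed by an epimorphism onto $M$ in the smaller category.

Let $\sm=\sm_T$. According to the case, let $R$ be $\Gamma$, or its quotient by the ideal generated by $\sm\cap U(\h)$, or its quotient by the ideal generated by the top row polynomials in $\sm$. The functor $U\otimes_\Gamma-$ from $R$-modules to the ambient category is exact. Its right adjoint $\rho$ is restriction, or passage to an $\h$-weight space, and is also exact. Therefore
\[
\varinjlim_r\Ext^i(U\otimes_\Gamma R/\sm^rR,\,M')=\varinjlim_r\Ext^i_R(R/\sm^rR,\,\rho M').
\]
This is the local cohomology of a locally finite $R$-module, so it vanishes for $i>0$. The modules $U\otimes_\Gamma R/\sm^rR$ lie in the block. For all large $r$, a finite sum of them over suitable $T$ maps onto $M$, compatibly in $r$. This settles the ambient category. For $A$-modules use the same argument with $R=H^*_H(\mathrm{pt})$.
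\end{proof}

From now on we identify $S_\lambda$ with the corresponding irreducible $U$-module. We have $\Ext^i(S_\lambda,S_\mu)=\bigoplus_j\Ext^i(S_\lambda,S_\mu)_j$. The dimension of the $j$th summand is the number of copies of $Ae_\mu$, generated in degree $j$, in the $i$th term of the minimal graded projective resolution of $S_\lambda$. It is zero for $j<i$. The algebra $A$, or the block, is called \emph{Koszul} if it is also zero for $j>i$. Koszulity always refers to this grading.

\section{The diagonal complex}\label{sec-diag}

For $F\in\cD$ put $\Phi(F)=\bigoplus_j\Hom(F,I[j])$. Since $A$ is noetherian, this is a finitely generated graded $A$-module. It is zero only if $F=0$. We call a Weil object $F$ \emph{$\Phi$-pure} if $\sigma$ acts on $\Phi(F)^j$ by the scalar $\xi^j$ for every $j$. The next lemma says that the minimal resolution of $\Phi(F)$ can then be read off from $F$, with no cancellation.

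\begin{lemma}\label{lem-betti}
Let $F$ be $\Phi$-pure. Let $\beta^\lambda_{ij}$ be the number of copies of $Ae_\lambda$, generated in degree $j$, in the $i$th term of the minimal projective resolution of $\Phi(F)$. Then this resolution is finite, every composition factor of every $\pH^k(F)$ has the form $I_\lambda(j)$, and
\[
\beta^\lambda_{ij}=\big[\pH^{i-j}(F):I_\lambda(j)\big].
\]
\end{lemma}

\begin{proof}
Put $R_i=\bigoplus_{\lambda,j}I_\lambda[j](j)^{\oplus\beta^\lambda_{ij}}$. This object is $\Phi$-pure, and $\Phi(R_i)$ is the $i$th term of the resolution. Note that $\pH^k(R_i)$ is a sum of objects $I_\lambda(-k)$.

Starting from $F_0=F$, we construct triangles of $\Phi$-pure objects
\[
F_i\to R_i\to F_{i+1}\to F_i[1]
\]
such that $\Phi(F_i)$ is the $i$th syzygy of $\Phi(F)$. Minimal generators of $\Phi(F_i)$ give a morphism $F_i\to R_i$, which is invariant because $F_i$ is $\Phi$-pure. Let $F_{i+1}$ be its cone. Then $\Phi(F_{i+1})$ is the kernel of the projective cover $\Phi(R_i)\to\Phi(F_i)$, so $F_{i+1}$ is $\Phi$-pure.

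Let $g_i:F_{i+1}[-i-1]\to F_i[-i]$ be the connecting morphisms. We have $\Phi(g_i)=0$. That is, composition with $g_i$ kills every morphism from $F_i[-i]$ to a shift of a simple object. By induction on $r$, composition with $g_i\cdots g_{i+r-1}$ kills every morphism to an iterated extension of $r$ such shifts. Applying this to the identity of $F$, we find that $F_r[-r]\to F$ is zero for large $r$.

Hence the images of the $\pH^k(F_i[-i])$ form a finite filtration of $\pH^k(F)$. Its $i$th layer is a subquotient of $\pH^{k-i}(R_i)$. In particular:
\begin{itemize}
\item[$(*)$] all composition factors of the kernel of $\pH^k(F)\to\pH^k(R_0)$ have the form $I_\lambda(j)$ with $j>-k$.
\end{itemize}

By minimality, the composite $R_i\to F_{i+1}\to R_{i+1}$ has no component in $A^0$. So it induces zero on $\pH^k$. Thus the image of $\pH^k(R_i)$ in $\pH^k(F_{i+1})$ lies in the kernel described by $(*)$ for the object $F_{i+1}$. But all composition factors of this image have the form $I_\lambda(-k)$. Since $\xi$ is not a root of unity, the image is zero. We obtain exact sequences
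\[
0\to\pH^{k-1}(F_{i+1})\to\pH^k(F_i)\to\pH^k(R_i)\to0 .
\]
The total length of the cohomology of $F_i$ therefore drops at each step, until $F_i=0$. It follows that $[\pH^k(F)]=\sum_i[\pH^{k-i}(R_i)]$, which is the required formula.
\end{proof}

Let $H\times H$ act on $H\times V$ by $(h_1,h_2)(h,x)=(h_2hh_1^{-1},h_1x)$. The map $a(h,x)=(x,hx)$ is then equivariant. With its natural Weil structure, the diagonal complex is
\[
\cK=a_!\C[2\dim H](2\dim H)\in D^b_{H\times H}(V\times V).
\]

\begin{theorem}\label{the-diag}
In each of the three categories,
\[
\dim\Ext^i(S_\lambda,S_\mu)_j=\big[\pH^{i-j}(\cK):(I_\lambda\boxtimes I_\mu)(j)\big],
\]
and this accounts for all composition factors of the cohomology of $\cK$. This number is zero for large $i$, and it is zero unless $0\le j-i\le\dim H-\dim V$.
\end{theorem}

\begin{proof}
The simple equivariant perverse sheaves on $V\times V$ are the $I_\lambda\boxtimes I_\mu$. By the K\"unneth formula their Ext algebra is $A\otimes A$, and $\sigma$ acts on its degree $j$ part by $\xi^j$. So Lemma \ref{lem-betti} holds on $V\times V$, with the same proof.

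The $H\times H$-variety $H\times V$ is induced from the $H$-variety $\{1\}\times V$, on which $a$ restricts to the diagonal embedding $\Delta$. On equivariant objects, the $!$-restriction to $\{1\}\times V$ equals the $*$-restriction followed by $[-2\dim H](-2\dim H)$. Adjunction and the induction equivalence now give
\[
\Hom(\cK,M\boxtimes M'[j])=H^j_H(V,\Delta^!(M\boxtimes M'))=\Hom_\cD(\mathbb DM,M'[j]).
\]
These identifications are natural in $M,M'$ and compatible with $\sigma$. By Lemma \ref{lem-pure}, $\cK$ is $\Phi$-pure. If we identify the first factor of $A\otimes A$ with $A^{op}$ through $\mathbb D$, then $\Phi(\cK)$ is the bimodule $A$.

The minimal bimodule resolution of $A$ splits as a complex of right modules. Tensoring it with $S_\lambda$ therefore gives a projective resolution of $S_\lambda$. The entries of its differentials still have positive degree, so it is minimal. The formula and the vanishing for large $i$ now follow from Lemma \ref{lem-betti}.

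Finally, $H\times V$ is a smooth affine variety, so $a$ is an affine morphism. By Artin's theorem \cite[\S4.1]{BBD}, the complex $a_!\C[\dim H+\dim V]$ has no perverse cohomology in negative degrees. Thus $\pH^k(\cK)=0$ for $k<\dim V-\dim H$.
\end{proof}

Together with Proposition \ref{prop-equiv}, this proves part (i) of the Main Theorem.

\section{Koszul blocks}\label{sec-koszul}

In this section we work with any one of the three categories.

\begin{proposition}\label{prop-criteria}
The following conditions are equivalent.
\begin{itemize}
\item[(a)] The algebra $A$ is Koszul.
\item[(b)] The complex $\cK$ is perverse.
\item[(c)] Each $I_\lambda$ has a projective cover $\Pi_\lambda$ in $\cP$, and $\Hom_\cD(\Pi_\lambda,M[k])=0$ for all $M\in\cP$ and $k>0$.
\item[(d)] Every morphism $M\to M'[k]$ with $M,M'\in\cP$ and $k>0$ is killed by an epimorphism onto $M$ in $\cP$.
\end{itemize}
\end{proposition}

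\begin{proof}
Theorem \ref{the-diag} shows that (a) and (b) are equivalent. Since there are finitely many orbits, $\cP$ is the category of finite dimensional modules over a finite dimensional algebra \cite{Vi}, \cite{LW}. So projective covers exist, and (c) and (d) are equivalent.

Assume (c). Then $\Phi(\Pi_\lambda)=S_\lambda$, placed in degree $0$. Uniqueness of projective covers gives a Weil structure on $\Pi_\lambda$, and after rescaling it $\Pi_\lambda$ is $\Phi$-pure. Since $\Pi_\lambda$ is perverse, Lemma \ref{lem-betti} shows that the resolution of $S_\lambda$ is linear. This is (a).

Assume (a). We construct perverse sheaves $M_0=I_\lambda,M_1,\dots$ with two properties. First, $\Phi(M_m)^0=S_\lambda$. Second, $\Phi(M_m)^{\ge1}$ is the $(m+1)$st syzygy of $S_\lambda$, regraded so as to be generated in degree $1$. Given $M_m$, let
\[
0\to J\to M_{m+1}\to M_m\to0
\]
be its universal extension by a semisimple object. Then $\Phi(J[1])\to\Phi(M_m)^{\ge1}$ is a projective cover. By (a), its kernel $\Omega$ is generated in degree $2$. The long exact sequence presents $\Phi(M_{m+1})$ as an extension of $\Omega$, with degrees lowered by one, by $S_\lambda$. So $M_{m+1}$ has both properties.

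By Theorem \ref{the-diag} the syzygies are eventually zero. For large $m$ we thus have $\Phi(M_m)=S_\lambda$, and $\Pi_\lambda=M_m$ satisfies (c).
\end{proof}

\begin{theorem}\label{the-koszul}
The algebra $A$ is Koszul if and only if (\ref{eq-main}) holds for all $\lambda$ and $\mu$. In this case the Yoneda algebra $E=\bigoplus_{\lambda,\mu}\Ext^*(S_\lambda,S_\mu)$ is a finite dimensional Koszul algebra, and $\cP$ is equivalent to the category of finite dimensional $E$-modules.
\end{theorem}

\begin{proof}
Let $i_\nu:O_\nu\to V$ be the inclusion. The stalks of $I_\lambda$ satisfy parity vanishing, and $H^*_{H_\nu}(\mathrm{pt})$ is even. So $i_\nu^*I_\lambda$ and, dually, $i_\nu^!I_\mu$ are sums of shifted constant sheaves. Hence $\Hom^*(i_\nu^*I_\lambda,i_\nu^!I_\mu)$ has Poincar\'e series $p_{\nu\lambda}p_{\nu\mu}/\eta_\nu$. For every $\nu$ this series has the parity of $d_\lambda+d_\mu$. The spectral sequence of the stratification therefore degenerates, and
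\begin{equation}\label{eq-hilb}
C_{\lambda\mu}(t):=\sum_j\dim\Hom(I_\lambda,I_\mu[j])\,t^j=\sum_\nu\frac{p_{\nu\lambda}(t)\,p_{\nu\mu}(t)}{\eta_\nu(t)}.
\end{equation}
The right side of (\ref{eq-main}) is the $(\lambda,\mu)$ entry of $C(-t)^{-1}$. By the numerical criterion \cite[Theorem 2.11.1]{BGS}, the noetherian algebra $A$ is Koszul if and only if the Poincar\'e matrix of its Yoneda algebra equals $C(-t)^{-1}$. This proves the first claim.

Let $A$ be Koszul and put $B=\End(\bigoplus_\lambda\Pi_\lambda)$. Then $\cP$ is the category of finite dimensional right $B$-modules. By Proposition \ref{prop-criteria}(c), the Yoneda algebra of its simple objects is $A$. Choose Weil structures on the $\Pi_\lambda$ compatible with the maps $\Pi_\lambda\to I_\lambda$. Then $\sigma$ is an automorphism of $B$. It acts by $\xi^{-1}$ on $\rad B/\rad^2B$, which is dual to $A^1$. Hence it acts by $\xi^{-k}$ on $\rad^kB/\rad^{k+1}B$, and its generalized eigenspaces define a positive grading on $B$.

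For this grading $A^1$ has internal degree one. As $A$ is generated by $A^0$ and $A^1$, the algebra $B$ is Koszul. By double duality \cite[\S2.10]{BGS}, $B$ is isomorphic to $E$ or to $E^{op}$. These two are isomorphic because $A\simeq A^{op}$.
\end{proof}

\begin{corollary}
In a Koszul block, $\Ext^i(S_\lambda,S_\mu)=0$ unless $i\equiv d_\lambda+d_\mu\pmod 2$. The dimension of $\Ext^1(S_\lambda,S_\mu)$ is the coefficient of $t$ in $p_{\lambda\mu}+p_{\mu\lambda}$. The block is described by the quiver with these numbers of arrows and with quadratic relations.
\end{corollary}

\begin{proof}
The first two claims follow from (\ref{eq-hilb}) by inverting $C(-t)$. The last holds because Koszul algebras are quadratic.
\end{proof}

\begin{example}\label{ex-gl2}
Consider $\GT^{\wt}(L)$ for $\gl_2$ and an integral tableau $L$, so that $V=\C^2$. If $L$ is regular, there are three orbits $O_0,O_1,O_2$, numbered by their dimensions. We have $p_{\nu\lambda}=t^{\lambda-\nu}$ for $\nu\le\lambda$. Hence $q_{01}=q_{12}=t$ and $q_{02}=0$. Also $\eta_0=1-t^2$ and $\eta_1=\eta_2=1$. The right side of (\ref{eq-main}) is the matrix
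\[
\begin{pmatrix}1&t&0\\ t&1+t^2&t\\0&t&1\end{pmatrix}.
\]
Here $S_1$ is finite dimensional, and $S_0$, $S_2$ are irreducible Verma modules for opposite Borel subalgebras.

If $L$ is not regular, then $H=SL_2$ has two orbits, $\{0\}$ and its complement. For this pair the right side of (\ref{eq-main}) equals $-t^2$, so the formula fails.
\end{example}

\section{Classification of Koszul blocks}\label{sec-class}

\subsection{Weight modules}
Let $U=U(\gl_n)$. Then $\sum_c\delta_k(c)=1$ for every $k$. Call $L$ \emph{nested} if all $\delta_k(c)$ are nonnegative. This means that, modulo $\Z$, each row is obtained from the row below it by adding one entry. The highest weight vector of a Verma module has a tableau with $t_{kj}=t_{nj}$ for all $k$ and $j$, and every tableau of this form occurs. Therefore $\GT^{\wt}(L)$ contains a Verma module exactly when $L$ is nested.

\begin{theorem}\label{the-wt}
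The block $\GT^{\wt}(L)$ is Koszul if and only if $L$ is nested and regular.
\end{theorem}

\begin{proof}
For every class $c$ we have
\begin{equation}\label{eq-tits}
\sum_{k\le n}v_k(c)^2-\sum_{k<n}v_k(c)v_{k+1}(c)=\tfrac12\sum_k\delta_k(c)^2+\tfrac12v_n(c)^2 .
\end{equation}
Let $g_z$ be the multiplicity of $z$ in the top row. Then $\dim P=\frac12\sum_cv_n(c)^2+\frac12\sum_zg_z^2$, and so
\[
\dim H-\dim V=\tfrac12\sum_{k,c}\delta_k(c)^2+\tfrac12\sum_zg_z^2-n .
\]
If $L$ is nested and regular, both sums equal $n$. Then $\dim H=\dim V$, and $A$ is Koszul by Theorem \ref{the-diag}.

Conversely, let $A$ be Koszul. Let $u:O\to V$ be the inclusion of the open orbit, and let $H_O$ be the stabilizer of one of its points. Restriction to $O$ is a graded homomorphism $A\to H^*_{H_O}(\mathrm{pt})$. It kills $A^1$, since the target is even. Hence it kills all elements of positive degree, including the Chern classes of a faithful representation of $H$. It follows that $H_O$ contains no nontrivial torus. By Lemma \ref{lem-orbits}(i), a point of $O$ has exactly $n$ segments. All of them must then pass through row $n$. So the maps that make up this point are injective, and $L$ is nested.

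Since $H_O$ is unipotent, $\Phi(u_!\C[\dim V])=H^*_{H_O}(\mathrm{pt})$ is a simple module placed in degree $0$. Its resolution is linear, so $u_!\C[\dim V]$ is perverse by Lemma \ref{lem-betti}. By duality, $u_*\C[\dim V]$ is perverse too. The corresponding complex of $D$-modules is $Ru_*\mathcal O_O$. Thus $H^i(O,\mathcal O_O)=0$ for $i>0$, and an open subset of an affine variety with this property is affine.

The points of $V$ at which all maps are injective form a principal $G$-bundle over the product of the full flag varieties of the spaces $W_n(c)$. The quotient $O/G$ is the open $P$-orbit in this product. It is affine because $G$ is reductive. On the other hand, it contains the flag variety of a Levi subgroup of $P$. That flag variety must be a point, so $L$ is regular.
\end{proof}

Theorems \ref{the-koszul} and \ref{the-wt} complete the proof of the Main Theorem. We give one application to a concrete module. Let $O_0=\{0\}$.

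\begin{corollary}\label{cor-loewy}
Let $T$ be a regular tableau for $\gl_n$ with integer entries. Suppose that its entries below the top row are all equal, and do not exceed any entry of the top row. Then $M=U/U\sm_T$ satisfies
\[
\sum_k\,[\rad^kM/\rad^{k+1}M:S_\lambda]\,t^k=p_{0\lambda}(t).
\]
In particular, $M$ has Loewy length $(n^3-n)/3+1$.
\end{corollary}

\begin{proof}
Here $V_T=0$ and $G_T=G$, so $\cL_T=I_0$. By Theorem \ref{the-webster}, taking the generalized $\sm_T$-weight space corresponds to multiplying by $e_0$. Moreover, $\sm_T$ generates the maximal ideal of the completion of $H^*_H(\mathrm{pt})$. The weight module $M$ represents the functor of vectors killed by $\sm_T$. So it corresponds to $Ae_0/H^{>0}_H(\mathrm{pt})Ae_0$.

By freeness and (\ref{eq-hilb}), the $\lambda$-component of this graded module has Hilbert series $p_{0\lambda}(t)$. The module is generated in degree $0$, and $A$ is generated by $A^0$ and $A^1$ by Theorem \ref{the-wt}. Hence the radical filtration is the filtration by degree. Finally, $\deg p_{0\lambda}=d_\lambda$, and the largest $d_\lambda$ is $\dim V=(n^3-n)/3$.
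\end{proof}

\subsection{Modules with a central character}
Now let $v_1,\dots,v_n$ be arbitrary. Let $L$ be regular, and let $H=G\times N$.

\begin{theorem}\label{the-cen}
The block $\GT^{\cen}(L)$ is Koszul if and only if
\begin{equation}\label{eq-good}
0\le\delta_i(c)\le\delta_j(c)+1\qquad\text{for all }c\in\C/\Z\text{ and }1\le i\le j\le n .
\end{equation}
\end{theorem}

The proof uses two lemmas. Let $D$ be the Weyl algebra of $V$. For a finite dimensional $G$-module $E$ put
\[
Y_q(E)=\Tor_q^{U(\Lie G)}(D,E).
\]
This is a finitely generated left $D$-module. The first lemma is a quantized form of flatness of the moment map of $G$; compare \cite{CB} and the good stacks of \cite{BD}.

\begin{lemma}\label{lem-flat}
Condition (\ref{eq-good}) holds if and only if $Y_q(E)=0$ for all $E$ and all $q>0$.
\end{lemma}

\begin{proof}
Define $b:G\times V\to V\times V$ by $b(g,x)=(x,gx)$. Factor it as the closed embedding $(g,x)\mapsto(g,x,gx)$, followed by the projection along $G$. The $D$-module direct image of the structure sheaf under the embedding has global sections $D\otimes\C[G]$. The direct image along $G$ is the homology of $\Lie G$, up to a twist by a character of $G$, which $\C[G]$ absorbs.

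Every irreducible $G$-module occurs in $\C[G]$. So the vanishing in the lemma is equivalent to perversity of $b_*\C[\dim G+\dim V]$, and hence of its dual $b_!\C[\dim G+\dim V]$. By Artin's theorem, the latter complex is perverse as soon as it satisfies the support condition.

Let $O$ be an orbit of $G\times\prod_cGL(W_n(c))$ in $V$. Let $f$ be the dimension of the stabilizer in $G$ of a point $x\in O$. The set $b(G\times O)$ has dimension $\dim O+\dim G-f$. The fibers of $b$ over it have dimension $f$, so their top nonzero compactly supported cohomology lies in degree $2f$. The support condition is therefore equivalent to
\[
f\le\operatorname{codim}O\quad\text{for all }O .
\]

Let $m_k(c)$ be the multiplicity in $x$ of the segment $[k,n]$ of class $c$. The image of $\operatorname{Aut}(x)$ in $GL(W_n(c))$ is the stabilizer of the flag formed by the images of the $W_k(c)$. It has dimension $\frac12v_n(c)^2+\frac12\sum_km_k(c)^2$. Also, $\dim\operatorname{Aut}(x)-\operatorname{codim}O$ is the sum over $c$ of the expressions (\ref{eq-tits}). Hence
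\[
f-\operatorname{codim}O=\tfrac12\sum_c\sum_k\big(\delta_k(c)^2-m_k(c)^2\big).
\]
Fix $c$ and drop it from the notation. The vectors $m$ that occur are those in $\Z_{\ge0}^n$ with $m_1+\dots+m_k\le v_k$ for all $k$, and with equality for $k=n$. They can be chosen independently for different classes. Call them admissible.

Suppose that $\delta$ satisfies (\ref{eq-good}), so that $\delta$ is itself admissible. Put $r_k=\max_{i\le k}\delta_i$. This sequence is nondecreasing, and $\delta_k\in\{r_k-1,r_k\}$. The product $(m_k-r_k)(m_k-r_k+1)$ is nonnegative and vanishes for $m_k=\delta_k$. So for every admissible $m$,
\[
\sum_k(m_k^2-\delta_k^2)\ge\sum_k(2r_k-1)(m_k-\delta_k)\ge0 .
\]
The second inequality follows by summation by parts.

Suppose that $\delta$ violates (\ref{eq-good}). If $i<j$ and $\delta_i\ge\delta_j+2$, then moving one unit from position $i$ to position $j$ lowers the sum of squares and raises no partial sum. When $\delta$ is nonnegative, one such move gives an admissible vector. Otherwise let $j$ be the first negative position. There is $i<j$ with $\delta_i>0$, because $v_j\ge0$. We make the move for this pair. The partial sums stay nonnegative, so we can repeat until the vector is nonnegative. In both cases we reach an admissible $m$ with $\sum m_k^2<\sum\delta_k^2$.

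Thus the largest contribution of a class to $f-\operatorname{codim}O$ is zero if (\ref{eq-good}) holds for that class, and is positive otherwise.
\end{proof}

Let $\n=\Lie N$, and let $U_m$ be the quotient of $U(\n)$ by the $m$th power of its augmentation ideal. Then $\varinjlim U_m^*=\C[N]$. An inverse system is \emph{pro-zero} if each of its terms receives the zero transition map from some later term. The second lemma is a statement of Artin-Rees type.

\begin{lemma}\label{lem-AR}
Let $Y$ be a $(D,U(\n))$-bimodule which is finitely generated over $D$. For $p>0$ the system $\big(\Tor_p^{U(\n)}(Y,U_m)\big)_m$ is pro-zero.
\end{lemma}

\begin{proof}
Let $J$ be an injective $D$-module, and consider the $\n$-module $X=\Hom_D(Y,J)$. Then
\[
\varinjlim_m\Hom_D\big(\Tor_p^{U(\n)}(Y,U_m),J\big)=H^p(\n,X\otimes\C[N]).
\]
Each term of the system embeds into some $J$. So it suffices to prove that this cohomology vanishes for $p>0$. We do so for an arbitrary unipotent group $N$, by induction on $\dim N$.

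Let $z\in\n$ be a nonzero central element, and let $X_0\subset X$ consist of the vectors killed by a power of $z$. Since $Y$ is noetherian, $z$ is injective on $Yz^r$ for some $r$. Given $\varphi\in X$, the map $yz^{r+1}\mapsto\varphi(yz^r)$ is therefore well defined. It extends to some $\psi\in X$, and $z\psi-\varphi\in X_0$. Thus $z$ is bijective on $X/X_0$. As $z$ is locally nilpotent on $\C[N]$, it is bijective on $(X/X_0)\otimes\C[N]$. A central element acts by zero on cohomology, so this module has no $\n$-cohomology.

The module $X_0$ has an exhaustive filtration with layers $X'=\Hom_D(Yz^k/Yz^{k+1},J)$, which are killed by $z$. Put $N'=N/\exp(\C z)$. The operator $z$ is surjective on $\C[N]$, with kernel $\C[N']$. The Hochschild-Serre spectral sequence gives
\[
H^p(\n,X'\otimes\C[N])=H^p(\n/\C z,X'\otimes\C[N']),
\]
and this vanishes for $p>0$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the-cen}]
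There are finitely many orbits, so the Riemann-Hilbert correspondence identifies $\cD$ with the bounded equivariant derived category of coherent $D$-modules. We use the standard induction functor, see \cite{BL} and \cite[\S6]{DG}. It sends a finite dimensional $H$-module $E'$ to an object $K(E')\in\cD$ whose underlying complex is $D\otimes^L_{U(\Lie H)}E'$, and it satisfies
\[
\Hom_\cD(K(E'),M[k])=\Ext^k_H(E',M)\qquad\text{for }M\in\cP .
\]
For a finite dimensional $G$-module $E$, consider the inverse system $K_m=K(E\otimes U_m)$. It has two properties.

First, $G$ is reductive and $\C[N]\otimes M$ is an injective $N$-module. So $\varinjlim_m\Hom(K_m,M[k])=0$ for $M\in\cP$ and $k>0$. By induction on the cohomological amplitude,
\begin{equation}\label{eq-van}
\varinjlim_m\Hom(K_m,F)=0\quad\text{if }\pH^k(F)=0\text{ for all }k\ge0 .
\end{equation}

Second, the actions of $G$ and $N$ commute. So $Y_q(E)$ is a $(D,U(\n))$-bimodule, and there is a spectral sequence $\Tor_p^{U(\n)}(Y_q(E),U_m)\Rightarrow\pH^{-p-q}(K_m)$. By Lemma \ref{lem-AR} it yields an isomorphism of pro-objects
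\begin{equation}\label{eq-pro}
\big(\pH^{-q}(K_m)\big)_m\simeq\big(Y_q(E)\otimes_{U(\n)}U_m\big)_m .
\end{equation}

Assume (\ref{eq-good}). We check condition (d) of Proposition \ref{prop-criteria}. Let $f:M\to M'[k]$ with $M,M'\in\cP$ and $k>0$. The $D$-module $M$ is generated by a finite dimensional $H$-submodule. If $E$ is the underlying $G$-module, then this submodule is a quotient of $E\otimes U_m$ for all large $m$. We get compatible morphisms $K_m\to M$ that are surjective on $\pH^0$.

By (\ref{eq-van}), the composite $K_m\to M'[k]$ is zero for some $m$. Hence $\pH^0(K_m)\to M'[k]$ factors through the connecting morphism $\pH^0(K_m)\to(\tau_{<0}K_m)[1]$. By Lemma \ref{lem-flat} and (\ref{eq-pro}), the cohomology of the system $(\tau_{<0}K_m)_m$ is pro-zero. It lies in a fixed bounded range of degrees, so the system itself is pro-zero. Therefore the epimorphism $\pH^0(K_{m'})\to M$ kills $f$ for large $m'$. So $A$ is Koszul.

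Conversely, let $A$ be Koszul, and fix $E$ and $q>0$. By Proposition \ref{prop-criteria}(c), for each $m$ there is a projective object $\Pi\in\cP$ with a morphism $\Pi\to K_m$ that is surjective on $\pH^0$. We apply (\ref{eq-van}) to its cone. It shows that $K_{m'}\to K_m$ factors through $\Pi$ for large $m'$, and so induces zero on $\pH^{-q}$. The transition maps on the right side of (\ref{eq-pro}) are surjective. We conclude that $Y=Y_q(E)$ satisfies $Y=Y\n$.

It remains to deduce that $Y=0$. The Lie algebra $\mathfrak f=\bigoplus_c\mathfrak{sl}(W_n(c))$ contains $\n$, maps to $D$, and commutes with $G$. So $Y$ is a $(D,U(\mathfrak f))$-bimodule, and the adjoint action of $\mathfrak f$ on it is locally finite. Suppose that $Y\ne0$. Then $Y$ has a simple quotient bimodule $\overline Y$. By Dixmier's form of Schur's lemma, the center of $U(\mathfrak f)$ acts on $\overline Y$ from the right by a character.

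Let $\mathcal M$ be a Verma module over $\mathfrak f$ with this central character and with dominant highest weight. By \cite[Theorem 5.9]{BG}, the functor $-\otimes_{U(\mathfrak f)}\mathcal M$ is faithful on Harish-Chandra bimodules with this right central character, and it takes finitely generated values. The $U(\mathfrak f)$-bimodule $\overline Y$ is a nonzero directed union of such bimodules. Hence $\overline Y\otimes_{U(\mathfrak f)}\mathcal M\ne0$. But this space is a quotient of $Y/Y\n=0$, a contradiction.

Thus $Y_q(E)=0$ for all $E$ and $q>0$, and (\ref{eq-good}) follows from Lemma \ref{lem-flat}.
\end{proof}

\begin{corollary}
Let $L$ be a regular tableau.
\begin{itemize}
\item[(i)] For $\gl_n$, the block $\GT^{\cen}(L)$ is Koszul if and only if it contains a Verma module.
\item[(ii)] For any finite $W$-algebra of type $A$ and any $L$ with integer entries, the block $\GT^{\cen}(L)$ is Koszul.
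\end{itemize}
In these Koszul blocks formula (\ref{eq-main}) holds, and the finite dimensional modules over the Yoneda algebra form a category equivalent to that of $G\times N$-equivariant perverse sheaves on $V$.
\end{corollary}

\begin{proof}
For $\gl_n$ we have $\sum_c\delta_k(c)=1$, so (\ref{eq-good}) says that $L$ is nested. In (ii) only one class occurs, and $\delta_k=p_k$ is nondecreasing. The last claim is Theorem \ref{the-koszul}.
\end{proof}

\begin{remark}
A block excluded by Theorem \ref{the-wt} or Theorem \ref{the-cen} may still be Koszul for a different grading. For example, if $V=0$, then $A$ is a polynomial ring with generators of even degree. By Theorem \ref{the-koszul}, however, formula (\ref{eq-main}) fails in every excluded block.
\end{remark}

\end{document}
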